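\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Gaps between eigenvalues of convex domains]{Small gaps and differences between eigenvalues of convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\lambda_1\leq\lambda_2\leq\ldots$ be the Dirichlet eigenvalues of a bounded planar domain. Their mean spacing is constant, and for some rectangles the distinct eigenvalues are uniformly separated. Boulard recently showed that such separation fails for a generic domain in a rough topology. We prove that it fails for every domain whose outer boundary is smooth and positively curved. For these domains the differences $\lambda_i-\lambda_j$ are in fact dense in $\R$, and $\liminf(\lambda_{j+3}-\lambda_j)=0$. The proof gives a power saving: for all large $X$, two distinct eigenvalues in $[X,2X]$ differ by less than $X^{-1/7+\eps}$.
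\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded open set, and let $0<\lambda_1\leq\lambda_2\leq\ldots$ be the eigenvalues of $-\Delta$ on $\Omega$ with Dirichlet boundary conditions. By Weyl's law,
\[
\lambda_j\sim\frac{4\pi}{|\Omega|}\,j,\qquad j\to\infty.
\]
The average gap between consecutive eigenvalues is therefore a positive constant, and Weyl's law neither forces nor forbids very small gaps. Write $\nu_1<\nu_2<\ldots$ for the eigenvalues listed without multiplicity, and put
\[
\mu_r:=\liminf_{j\to\infty}(\lambda_{j+r}-\lambda_j),\qquad \mu_*:=\liminf_{j\to\infty}(\nu_{j+1}-\nu_j).
\]
Thus $\mu_1\leq\mu_2\leq\ldots$ and $\mu_1\leq\mu_*$. The Poisson model of Berry and Tabor \cite{BT77} and the random matrix model both predict that these numbers typically vanish. Their positivity is what one needs in order to apply inequalities of Ingham type in the control theory of the Schr\"odinger equation (see \cite{Zua03}). In this connection Beauchard, Chitour, Kateb and Long \cite{BCKL09} asked whether a planar domain with $C^1$ boundary can have a uniformly separated spectrum.

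Rectangles are well understood. If the squared aspect ratio is rational, the eigenvalues lie in an arithmetic progression and $\mu_*>0$. If it is irrational, Blomer, Bourgain, Radziwi\l\l{} and Rudnick \cite[Proposition 2.2]{BBRR17} showed that the least gap among the first $N$ eigenvalues is $O(N^{-1/2})$. For flat tori, Poisson pair correlation was proved by Sarnak \cite{Sar97} almost everywhere and by Eskin, Margulis and Mozes \cite{EMM05} under a Diophantine condition. All of these results use an explicit formula for the spectrum. Without such a formula, Boulard \cite{Bou26} recently proved that $\mu_*=0$ for a Baire generic domain in the complementary Hausdorff topology. He creates small gaps by inserting nearly closed chambers, and points out that such perturbations are not small in any $C^m$ topology with $m\geq1$.

For smooth strictly convex domains there is one classical source of close eigenvalues. Whispering gallery waves can travel along the boundary in either direction, and this produces pairs of eigenvalues that are extremely close to each other; see Shnirelman \cite{Shn75} and Lazutkin \cite{Laz93}. Hence $\mu_1=0$. The two members of a pair may coincide, however, as they do for the disc. This argument therefore gives no information about $\mu_*$ or $\mu_2$, and it does not produce differences of any prescribed non-zero size.

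We settle the separation problem for distinct eigenvalues on this class of domains. No genericity or Diophantine condition is required, and arbitrary holes are allowed.

\begin{theorem}\label{thm main}
Let $D\subset\R^2$ be a bounded convex domain whose boundary is $C^\infty$ and has nowhere vanishing curvature. Let $\Omega=D\setminus K$, where $K\subset D$ is compact and possibly empty. Then the set $\{\lambda_i-\lambda_j\}$ is dense in $\R$, and
\[
\mu_*=\mu_3=0.
\]
\end{theorem}

Theorem~\ref{thm main} is contained in the next statement, which bounds the size and the number of the gaps.

\begin{theorem}\label{thm quant}
Let $\Omega$ be as in Theorem~\ref{thm main}, $0\leq\alpha<1/7$ and $\eps>0$. In \textup{(a)} and \textup{(b)}, let $X$ be sufficiently large in terms of $\Omega$, $\alpha$ and $\eps$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every interval $I\subset[-X^\alpha,X^\alpha]$ of length $X^{-\alpha}$, there are at least $X^{(1-3\alpha)/2-\eps}$ eigenvalues $\nu_j\in[X,2X]$ such that $\nu_i-\nu_j\in I$ for some $i$.
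\item Each of the inequalities
\[
\nu_{j+1}-\nu_j<X^{-\alpha},\qquad \lambda_{j+3}-\lambda_j<X^{-\alpha}
\]
has at least $X^{(1-3\alpha)/2-\eps}$ solutions with $\nu_j$, respectively $\lambda_j$, in $[X,2X]$.
\item We have $\nu_{j+1}-\nu_j<\nu_j^{-1/5+\eps}$ for infinitely many $j$.
\end{enumerate}
\end{theorem}

The only spectral input is a quantization rule for whispering gallery modes. For $E\in\R$, let $d(E)$ be the least $d\geq0$ such that $[E-d,E+d]$ contains at least two eigenvalues, counted with multiplicity. We write $\|\cdot\|_{\R/\Z}$ for the distance to the nearest integer.

\begin{theorem}\label{thm quasi}
Let $\Omega$ be as in Theorem~\ref{thm main} and $0<\delta<1/4$. There are real polynomials $P$ and $P_1$, with $P(0)>0>P'(0)$, having the following property. Put
\[
f(y)=P(y^{2/3}),\qquad f_1(y)=y^{-4/3}P_1(y^{2/3}),\qquad M(k,x)=kf\Big(\frac xk\Big)+\frac1k f_1\Big(\frac xk\Big).
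\]
Then for all sufficiently large real $k$ and all $x\in\Z-\frac14$ with $k^{3/4}\leq x\leq k^{1-\delta}$,
\[
d(k^2)\ll k\,\|M(k,x)\|_{\R/\Z}+k^{-1}.
\]
\end{theorem}

Rules of this kind go back to Keller and Rubinow \cite{KR60}, and are developed in the books of Babi\v c--Buldyrev \cite{BB91} and Lazutkin \cite{Laz93}. We claim no novelty for the construction. We include a proof because we need the rule in exactly this form, with an error well below the mean spacing when $x$ is almost as large as $k$.

The new part of the argument is arithmetic. As in \cite[Proposition 2.2]{BBRR17}, we compare two modes whose quantum numbers differ by a fixed vector $(p,-q)$. This leads to a linear approximation problem with slope $\Phi(q/p)$, which has good solutions unless the slope is very close to a fraction of small height. For an irrational rectangle one sees at once that the slope is irrational. In our case the coefficients of $\Phi$ are built from integrals of the curvature, and nothing is known about their arithmetic nature. We use instead that $\Phi(t)$ behaves like a multiple of $t^3$, and show that such a function cannot send all fractions close to fractions of small height.

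In \S\ref{sec reduction} we pass from Theorem~\ref{thm quasi} to the approximation problem and introduce the ansatz for the modes. The approximation problem is solved in \S\ref{sec rational}. The modes are constructed in \S\ref{sec formal} and estimated in \S\ref{sec estimates}, and \S\ref{sec conclusion} finishes the proofs.

Implied constants may depend on $\Omega$ and $\delta$, but on no other parameter.

\section{Reduction to Theorem~\ref{thm quasi} and choice of ansatz}\label{sec reduction}

\subsection{From the quantization rule to eigenvalue gaps}

Fix $0<\delta\leq1/300$, and let $f$, $f_1$ and $M$ be given by Theorem~\ref{thm quasi}. With $y=v^3$, the equation $f'(y)=-t$ becomes
\[
\frac1t=-\frac{3v}{2P'(v^2)}.
\]
The right-hand side is analytic near $v=0$, where it vanishes and has positive derivative. For large $t$ the equation thus has a unique small positive solution $y=y(t)$. Moreover $y(t)\asymp t^{-3}$, and
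\begin{equation}\label{def Phi}
\Phi(t):=\frac{f(y(t))}{y(t)}=t^3G(1/t),\qquad G\text{ real analytic near }0,\quad G(0)>0.
\end{equation}

\begin{proposition}\label{prop pairs}
Let $R$ be sufficiently large, $R^\delta\leq T\leq R^{2\delta}$ and $1\leq H\leq R^{1/4}$. Let $p,q$ be integers with $H\leq p\leq2H$ and $T\leq q/p\leq2T$. Suppose that there are coprime integers $a,b$ with
\[
\Big|\Phi\Big(\frac qp\Big)-\frac ab\Big|\leq\frac1{b^2},\qquad 1\leq b\leq RT^{-4}.
\]
Let $|\tau|\leq H^2$ and $b^{-1}+T^4H^2R^{-1}\leq\eta\leq1$. Then there are $\gg\eta RT^{-3}$ real numbers $k\in[1.05R,1.35R]$, pairwise at least $1$ apart, such that
\[
d(k^2)\ll R^{-1}\qquad\text{and}\qquad d(k^2+\tau)\ll T^3H\eta.
\]
\end{proposition}

\begin{proof}
Put $t=q/p$ and $y_0=y(t)\asymp T^{-3}$. For $y\asymp T^{-3}$, the shape of $f$ and $f_1$ gives
\[
f(y)\asymp1,\quad f''(y)\asymp T^4,\quad f'''(y)\ll T^7,\quad f_1(y)\ll T^4,\quad f_1'(y)\ll T^7.
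\]
We only use pairs $(k,x)$ for which $k\in[R,2R]$ and the offset $\xi:=x-y_0k$ satisfies $|\xi|\leq6H$. For these $x/k\sim y_0$, so that $k^{3/4}\leq x\leq k^{1-\delta}$ and
\begin{equation}\label{dM}
\partial_kM(k,x)=P(0)+o(1)\qquad(R\to\infty).
\end{equation}
Taylor's formula at $y_0$ gives
\begin{equation}\label{taylor}
M(k,x)=f(y_0)k-t\xi+\frac{f''(y_0)\xi^2+2f_1(y_0)}{2k}+O\Big(\frac{T^7H^3}{R^2}\Big).
\end{equation}

Suppose now that $k\in[1.05R,1.35R]$ and $|\xi|\leq3H$. We compare $(k,x)$ with $(k',x+p)$, where
\[
k'=\sqrt{k^2+\tau}=k+\frac{\tau}{2k}+O\Big(\frac{H^4}{R^3}\Big).
\]
The offset of the second pair is $\xi+p-y_0(k'-k)$. We subtract the two instances of \eqref{taylor}, using $tp=q$ and $k'-k\ll H^2/R$, and obtain
\begin{align}
M(k',x+p)-M(k,x)&=-q+\frac{(f(y_0)+ty_0)\tau+f''(y_0)\,p\,(2\xi+p)}{2k}+O\Big(\frac{T^7H^3}{R^2}\Big)\notag\\
&=-q+\frac{f''(y_0)\,p}{k}\,(\xi-\xi_0)+O\Big(\frac{T^7H^3}{R^2}\Big),\label{difference}
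\end{align}
where
\[
\xi_0:=-\frac p2-\frac{(f(y_0)+ty_0)\tau}{2pf''(y_0)},\qquad |\xi_0|\leq2H.
\]
It remains to make $M(k,x)$ an integer while keeping $\xi$ close to $\xi_0$.

For $x\in\Z-\frac14$ let $k_x=(x-\xi_0)/y_0$, so that $(k_x,x)$ has offset $\xi_0$. There are $\asymp RT^{-3}$ consecutive values of $x$ with $k_x\in[1.1R,1.3R]$. For these, \eqref{taylor} gives
\[
M(k_x,x)=\Phi(t)x+\beta+O(T^4H^2/R),
\]
where $\beta=-(\Phi(t)+t)\xi_0$ does not depend on $x$. On a block $x=x_0+j$, $0\leq j<b$, the number $\Phi(t)x$ is within $1/b$ of $\Phi(t)x_0+ja/b$, and $ja$ runs through all residues modulo $b$. So at least $\lfloor\eta b\rfloor\geq\eta b/2$ members of the block satisfy $\|\Phi(t)x+\beta\|_{\R/\Z}\leq2\eta$. As $b\leq RT^{-4}$, there are $\gg RT^{-3}/b$ disjoint blocks. Hence $\|M(k_x,x)\|_{\R/\Z}\ll\eta$ for $\gg\eta RT^{-3}$ values of $x$.

For each such $x$, \eqref{dM} provides $k=k_x+O(\eta)$ with $M(k,x)\in\Z$. These numbers $k$ are pairwise at least $1$ apart, because the $k_x$ have spacing $1/y_0\asymp T^3$. Since $\xi-\xi_0=y_0(k_x-k)\ll T^{-3}\eta$, formula \eqref{difference} yields
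\[
R\,\|M(k',x+p)\|_{\R/\Z}\ll TH\eta+T^7H^3/R\ll T^3H\eta.
\]
Now apply Theorem~\ref{thm quasi} to $(k,x)$ and to $(k',x+p)$.
\end{proof}

\subsection{The ansatz for Theorem~\ref{thm quasi}}

Let $L$ be the length of $\partial D$, let $s\in\R/L\Z$ be arc length, and let $\kappa(s)>0$ be the curvature. Let $\rho$ be the distance to $\partial D$. For small $\rho_0>0$, the collar $0\leq\rho\leq\rho_0$ does not meet $K$, and $(s,\rho)$ are coordinates on it. With $g=1-\kappa(s)\rho$, the area element is $g\md s\md\rho$ and
\[
\Delta=g^{-1}\partial_\rho\,g\,\partial_\rho+g^{-1}\partial_s\,g^{-1}\partial_s.
\]
Following \cite{BB91} (compare \cite{Lud66}), we look for approximate eigenfunctions of the form $e^{ik\theta}\Ai(k^{2/3}\zeta)$, where $\Ai$ is the Airy function and $\theta,\zeta$ are complex valued. Put $h=1/(ik)$. From $\Ai''(Z)=Z\Ai(Z)$ we get
\begin{equation}\label{residual}
(\Delta+k^2)\big(e^{ik\theta}\Ai(k^{2/3}\zeta)\big)=e^{ik\theta}\big(-k^2E_1\Ai(k^{2/3}\zeta)+ik^{5/3}E_2\Ai'(k^{2/3}\zeta)\big),
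\end{equation}
where
\begin{equation}\label{def E}
\begin{split}
E_1&=\theta_\rho^2+g^{-2}\theta_s^2-\zeta\,(\zeta_\rho^2+g^{-2}\zeta_s^2)+h\Delta\theta-1,\\
E_2&=2\theta_\rho\zeta_\rho+2g^{-2}\theta_s\zeta_s+h\Delta\zeta.
\end{split}
\end{equation}
We shall make $E_1$ and $E_2$ small, with $\zeta$ equal to a constant $-\omega$ on $\partial D$. The Dirichlet condition then says that $-k^{2/3}\omega$ is a zero of $\Ai$, and this accounts for the quantum number $x$. The requirement that $e^{ik\theta}$ be single valued leads to the condition $M(k,x)\in\Z$.

\section{Rational approximations to $\Phi(t)$}\label{sec rational}

Proposition~\ref{prop pairs} is useful when $b$ is much larger than $H$. The next lemma supplies such denominators. Its proof is a determinant argument in the manner of Bombieri--Pila \cite{BP89} and of Huxley's work on rational points close to a curve \cite{Hux94}.

\begin{lemma}\label{lem denominators}
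Let $\Phi$ be as in \eqref{def Phi}, let $H$ be sufficiently large, and let $T\geq\log^2H$. Then there are integers $p,q$ with $H\leq p\leq2H$ and $T\leq q/p\leq2T$, and coprime integers $a,b$, such that
\[
\Big|\Phi\Big(\frac qp\Big)-\frac ab\Big|\leq\frac1{b^2},\qquad H^3T^{-5}<b\leq H^7T^{21}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of reduced fractions $t=q/p\in[T,2T]$ with $H\leq p\leq2H$. Then $\#\mathcal F\gg TH^2$, and the points $z=t/T\in[1,2]$ are at least $(4TH^2)^{-1}$ apart. Put $Q=H^7T^{21}$. For each $t\in\mathcal F$, use Dirichlet's theorem to choose coprime $a,b$ with
\[
1\leq b\leq Q,\qquad |\Phi(t)-a/b|\leq(bQ)^{-1}.
\]
Let $\mathcal F_B$ be the set of $t$ for which $B\leq b<2B$. We will show that
\begin{equation}\label{FB}
\#\mathcal F_B\ll H^2\qquad\text{for }1\leq B\leq H^3T^{-5}.
\end{equation}
Summing over powers of two then shows that only $O(H^2\log H)$ elements of $\mathcal F$ have $b\leq H^3T^{-5}$. This proves the lemma, since $T\geq\log^2H$.

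Fix $B$ and put $\ell=T^{-2}(H^2B)^{-2/5}$. The upper bound on $B$ gives
\begin{equation}\label{ell}
\ell^{-1}\leq H^2,\qquad (BQ)^{-1}\leq T^{-16}\ell^5.
\end{equation}
We claim that there are no $t_1,\ldots,t_6\in\mathcal F_B$ whose points $z_i=t_i/T$ satisfy
\begin{equation}\label{six}
\ell/T\leq|z_i-z_{i'}|\leq\ell\qquad(i\neq i').
\end{equation}

Suppose otherwise. Let $\phi(z)=T^{-3}\Phi(Tz)$, so that $\phi(z)=G(0)z^3+O(1/T)$ in $C^5[1,2]$. Let $W$ be the determinant with rows
\[
\big(1,\ z_i,\ z_i^2,\ \phi(z_i),\ z_i\phi(z_i),\ z_i^2\phi(z_i)\big),\qquad 1\leq i\leq6.
\]
For any smooth functions $F_1,\ldots,F_n$, row operations give
\[
\det\big(F_l(z_i)\big)_{i,l\leq n}=\prod_{i<i'\leq n}(z_{i'}-z_i)\cdot\det\big(F_l[z_1,\ldots,z_i]\big)_{i,l\leq n},
\]
where the divided difference $F_l[z_1,\ldots,z_i]$ is bounded by $\max|F_l^{(i-1)}|$. It follows that every $n\times n$ minor of $W$ is $O(\ell^{n(n-1)/2})$. If $\phi$ were exactly $G(0)z^3$, the matrix of divided differences for $W$ would be triangular with determinant $G(0)^3$. Therefore
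\[
W=\big(G(0)^3+O(1/T)\big)\prod_{i<i'}(z_{i'}-z_i),\qquad\text{so that}\qquad T^{-15}\ell^{15}\ll|W|\ll\ell^{15}.
\]

Write $t_i=q_i/p_i$, and let $a_i/b_i$ be the fraction chosen for $t_i$. Let $W^*$ be obtained from $W$ by replacing each $\phi(z_i)$ with $T^{-3}a_i/b_i$. By \eqref{ell}, each row changes by $O(T^{-16}\ell^5)$. Expanding by multilinearity in the rows and using the bound for the minors, we find
\[
W^*-W\ll\sum_{j=1}^6(T^{-16}\ell^5)^j\,\ell^{(6-j)(5-j)/2}\ll T^{-16}\ell^{15}.
\]
Hence $0<|W^*|\ll\ell^{15}=T^{-30}(H^2B)^{-6}$. The number $T^{15}W^*\prod_ip_i^2b_i$ is then a non-zero integer of size $O(T^{-15})$. This is impossible for large $T$, and the claim follows.

In an interval of length $\ell$, select points $t/T$ with $t\in\mathcal F_B$ from left to right, each time taking the first one at distance at least $\ell/T$ from its predecessor. Since \eqref{six} cannot hold, the process stops after at most five points. So all the points in the interval are covered by five intervals of length $\ell/T$, and there are at most $5(1+4\ell H^2)$ of them. Covering $[1,2]$ by $O(1/\ell)$ intervals of length $\ell$ gives $\#\mathcal F_B\ll\ell^{-1}+H^2$. By \eqref{ell}, this proves \eqref{FB}.
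\end{proof}

\section{Construction of $\theta$ and $\zeta$}\label{sec formal}

In this section $\omega$ and $h$ are independent variables and $s$ ranges over $\R$. We give $\rho$ and $\omega$ weight $1$, and $h$ weight $2$. Let $\mathcal P_j$ be the space of polynomials in $\rho,\omega,h$ that are homogeneous of weight $j$ and whose coefficients are real, smooth, $L$-periodic functions of $s$. Put $w(s)=(2\kappa(s))^{1/3}$.

\begin{lemma}\label{lem formal}
Let $J\geq1$. There are $\varphi_j,\psi_j,\zeta_j\in\mathcal P_j$ for $1\leq j\leq J$, with
\[
\varphi_1=-\tfrac12w^2\omega,\qquad \psi_1=-w'\rho/w,\qquad \zeta_1=w\rho-\omega,
\]
such that each $\varphi_j$ is independent of $\rho$, each $\zeta_j$ with $j\geq2$ is divisible by $\rho$, and the functions
\[
\theta=s+\sum_{j=1}^J\Big(\int_0^s\varphi_j\md s+\int_0^\rho\psi_j\md\rho\Big),\qquad \zeta=\sum_{j=1}^J\zeta_j
\]
satisfy
\begin{equation}\label{E small}
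E_1,\,E_2\ll_J\big(\rho+|\omega|+|h|^{1/2}\big)^{J+1}
\end{equation}
for $0\leq\rho\leq\rho_0$ and all complex $\omega,h$ of modulus at most $1$.
\end{lemma}

\begin{proof}
Only derivatives of $\theta$ occur in \eqref{def E}. Thus $E_1$ and $E_2$ are polynomials in $\omega,h$ whose coefficients are smooth in $(s,\rho)$ and periodic in $s$. It suffices to arrange that their Taylor expansions in $\rho,\omega,h$ contain no terms of weight at most $J$.

There are no terms of weight $0$. The terms of weight $1$ in $E_1$ and $E_2$ are
\[
2\kappa\rho+2\varphi_1-w^2(w\rho-\omega)\qquad\text{and}\qquad 2w\psi_1+2w'\rho,
\]
and both vanish by our choices.

Let $j\geq2$, and suppose that the components of index less than $j$ have been chosen so that $E_1$ and $E_2$ have no terms of weight less than $j$. Differentiation in $\rho$ lowers the weight by one, and differentiation in $s$ preserves it. Hence, modulo terms of weight greater than $j$, adding $\varphi_j,\psi_j,\zeta_j$ changes $E_1$ by
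\[
2\varphi_j-\mathcal L\zeta_j,\qquad\text{where }\mathcal L:=w^2+2w(w\rho-\omega)\partial_\rho,
\]
and changes $E_2$ by
\[
2w\psi_j+2\psi_1\partial_\rho\zeta_j+2\partial_s\zeta_j+h\,\partial_\rho^2\zeta_j.
\]
Both changes lie in $\mathcal P_j$. If $c$ is independent of $\rho$ and $n\geq1$, then
\[
\mathcal L(c\rho^n)=(2n+1)w^2c\rho^n-2nw\omega c\rho^{n-1}.
\]
As $w>0$, we can choose the coefficients of $\rho^j,\rho^{j-1},\ldots,\rho$ in $\zeta_j$, in this order, so as to cancel all terms of weight $j$ in $E_1$ that contain $\rho$. What remains in weight $j$ is independent of $\rho$, and we cancel it with $\varphi_j$. Finally we choose $\psi_j$ to cancel the terms of weight $j$ in $E_2$.
\end{proof}

By construction $\zeta$ is $L$-periodic and equals $-\omega$ at $\rho=0$. Also
\begin{equation}\label{def Theta}
\theta(s+L,\rho)-\theta(s,\rho)=\Theta:=L+\sum_{j=1}^J\int_0^L\varphi_j\md s=\sum_{l\geq0}\Theta_l(\omega)h^l,
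\end{equation}
where the sum is finite, the $\Theta_l$ are real polynomials, and
\begin{equation}\label{Theta0}
\Theta_0(0)=L>0,\qquad \Theta_0'(0)=-\frac12\int_0^Lw^2\md s<0.
\end{equation}

\section{Estimates for the quasimode}\label{sec estimates}

We use some standard facts about the Airy function, which can be found in \cite[Chapter 11]{Olv74}. Its zeros are $-A_1>-A_2>\ldots$, and with $x=n-\frac14$,
\begin{equation}\label{airy zeros}
A_n=\Big(\frac{3\pi x}2\Big)^{2/3}\Big(1+\frac5{48}\Big(\frac{3\pi x}2\Big)^{-2}+O(x^{-4})\Big).
\end{equation}
Next, $\int_{-A}^0\Ai(Y)^2\md Y\asymp A^{1/2}$ for $A\geq1$. Finally, writing $\langle Y\rangle=1+|Y|$, for real $Z=Y$ we have
\begin{equation}\label{airy bound}
|\Ai(Z)|+\langle Y\rangle^{-1/2}|\Ai'(Z)|\ll\langle Y\rangle^{-1/4}\exp\big(-\tfrac23\max(Y,0)^{3/2}\big).
\end{equation}
Gronwall's inequality, applied to the Airy equation on a vertical segment, extends \eqref{airy bound} to $Z=Y+iY'$ with $|Y'|\leq\langle Y\rangle^{-1/2}$. In that range it follows that
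\begin{equation}\label{airy shift}
\Ai(Z)=\Ai(Y)+O\big(|Y'|\langle Y\rangle^{1/4}\big).
\end{equation}

Let $\delta$, $k$ and $x=n-\frac14$ be as in Theorem~\ref{thm quasi}. We apply Lemma~\ref{lem formal} with $J=\lceil15/\delta\rceil$, and substitute
\[
h=\frac1{ik},\qquad \omega=A_nk^{-2/3}.
\]
Then $k^{-1/6}\ll\omega\ll k^{-2\delta/3}$ and $A_n\gg k^{1/2}$. Put $C_0=3/\min w$, and fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,C_0]$ and $0$ on $[2C_0,\infty)$. Define
\[
u(s,\rho)=\chi(\rho/\omega)\,e^{ik\theta}\Ai(k^{2/3}\zeta).
\]
Then $u(s,0)=0$ and $u(s+L,\rho)=e^{ik\Theta}u(s,\rho)$. We write $\|\cdot\|_s$ for the norm in $L^2(\mathrm d\rho)$ at a fixed value of $s$, and set $N=k^{-2/3}A_n^{1/2}$.

\begin{lemma}\label{lem estimates}
For large $k$, uniformly for $0\leq s\leq L$,
\[
\|u\|_s^2\asymp N,\qquad \|u_s-iku\|_s\ll k\omega\sqrt N,\qquad \|(\Delta+k^2)u\|_s\ll k^{-7}\sqrt N.
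\]
\end{lemma}

\begin{proof}
On the support of $u$ we have $\rho+|h|^{1/2}\ll\omega$. The polynomials $\theta$ and $\zeta$ have real coefficients, and $\zeta+\omega$ is divisible by $\rho$. Hence
\begin{gather*}
\Im\theta\ll k^{-1},\qquad \theta_s=1+O(\omega),\qquad \zeta=-\omega+\rho\,(w+O(\omega)),\\
\zeta_\rho=w+O(\omega),\qquad \zeta_s\ll\omega,\qquad \Im\zeta\ll\omega/k.
\end{gather*}
In particular $|e^{ik\theta}|\asymp1$. Write $Z=k^{2/3}\zeta=Y+iY'$. Then $\partial_\rho Y\asymp k^{2/3}$ and $Y\ll A_n$. Moreover $Y=-A_n$ at $\rho=0$, and $Y\geq A_n$ for $\rho\geq C_0\omega$. Since
\[
|Y'|\langle Y\rangle^{1/2}\ll k^{-1/3}\omega A_n^{1/2}=\omega^{3/2}=o(1),
\]
the bounds \eqref{airy bound} and \eqref{airy shift} apply, and $\Ai(Z)=\Ai(Y)+O(\omega^{3/2}\langle Y\rangle^{-1/4})$. Changing the variable of integration from $\rho$ to $Y$ gives the first estimate.

For the second, note that
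\[
u_s-iku=ik(\theta_s-1)u+k^{2/3}\zeta_s\,\chi(\rho/\omega)\,e^{ik\theta}\Ai'(Z).
\]
The first term has norm $O(k\omega\sqrt N)$. By \eqref{airy bound}, the squared norm of the second is
\[
\ll k^{4/3}\omega^2\cdot k^{-2/3}A_n^{3/2}=k^2\omega^3N.
\]

For the third, \eqref{E small} and the choice of $J$ give $E_1,E_2\ll k^{-10}$. The right-hand side of \eqref{residual} is therefore $O(k^{-8})$. Terms involving a derivative of $\chi$ are supported where $Y\geq A_n\gg k^{1/2}$, so they too are $O(k^{-8})$ by \eqref{airy bound}. As $N\gg k^{-2/3}$, the estimate follows.
\end{proof}

The multiplier $e^{ik\Theta}$ need not have modulus exactly $1$. Conservation of flux shows that the discrepancy is negligible.

\begin{lemma}\label{lem flux}
We have $k\Im\Theta\ll k^{-8}$.
\end{lemma}

\begin{proof}
Let $F(s)=\Im\int\bar u\,u_s\,g^{-1}\md\rho$. The first two estimates of Lemma~\ref{lem estimates} show that $F(0)\asymp kN$. We have
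\[
\partial_s(g^{-1}u_s)=g\,(\Delta+k^2)u-k^2gu-\partial_\rho(gu_\rho).
\]
The function $u$ vanishes at both ends of the range of $\rho$, so an integration by parts gives
\[
F'(s)=\Im\int\bar u\,\big((\Delta+k^2)u\big)\,g\md\rho\ll k^{-7}N.
\]
Hence $e^{-2k\Im\Theta}=F(L)/F(0)=1+O(k^{-8})$.
\end{proof}

\section{Conclusion of the proofs of Theorems~\ref{thm quasi} and~\ref{thm quant}}\label{sec conclusion}

\subsection{Proof of Theorem~\ref{thm quasi}}

We first identify $M$. Put $y=x/k\geq k^{-1/4}$. By \eqref{airy zeros},
\[
\omega=c_0y^{2/3}+c_1k^{-2}y^{-4/3}+O(k^{-4}y^{-10/3})
\]
with absolute constants $c_0,c_1>0$. By \eqref{def Theta}, $\Re\Theta=\Theta_0(\omega)-k^{-2}\Theta_2(\omega)+O(k^{-4})$. Define
\[
P(z)=\frac{\Theta_0(c_0z)}{2\pi},\qquad P_1(z)=\frac{c_1\Theta_0'(c_0z)-z^2\Theta_2(c_0z)}{2\pi}.
\]
Then $P(0)>0>P'(0)$ by \eqref{Theta0}. Taylor's formula and Lemma~\ref{lem flux} give
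\[
\frac{k\Theta}{2\pi}=M(k,x)+O(k^{-3}y^{-10/3})=M(k,x)+O(k^{-2}).
\]

Let $m$ be an integer nearest to $M(k,x)$, and put
\[
\gamma=\frac{k\Theta-2\pi m}{L}\ll\|M(k,x)\|_{\R/\Z}+k^{-2},\qquad U=e^{-i\gamma s}u.
\]
The function $U$ is $L$-periodic in $s$. Extended by zero, it is smooth on $\overline D$ and vanishes on $\partial D$ and near $K$. It therefore belongs to the domain of the Dirichlet Laplacian of $\Omega$. Since $\gamma=O(1)$, for $0\leq s\leq L$ we have
\[
|(\Delta+k^2)U|\ll|(\Delta+k^2)u|+|\gamma|\,(|u_s|+|u|).
\]
Lemma~\ref{lem estimates} now gives, with norms in $L^2(\Omega)$,
\begin{equation}\label{quasimode}
\|(\Delta+k^2)U\|\ll\mathcal E\,\|U\|,\qquad \mathcal E:=k\,\|M(k,x)\|_{\R/\Z}+k^{-1}.
\end{equation}
It also gives $\|U_s-ikU\|\ll k\omega\|U\|$. Inserting this into the identity $\iint\partial_s(U^2g)\md s\md\rho=0$, we obtain
\[
\int_\Omega U^2\ll\omega\,\|U\|^2.
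\]
So $U$ and $\overline U$ are almost orthogonal. They both satisfy \eqref{quasimode}, and hence $\|(\Delta+k^2)V\|\leq C\mathcal E\|V\|$ for every $V$ in their two-dimensional span, with $C=C(\Omega,\delta)$.

If $[k^2-C\mathcal E,k^2+C\mathcal E]$ contained at most one eigenvalue, counted with multiplicity, some non-zero $V$ in this span would be orthogonal to the corresponding spectral subspace. The spectral theorem would then give $\|(\Delta+k^2)V\|>C\mathcal E\|V\|$, a contradiction. Thus $d(k^2)\leq C\mathcal E$. \qed

\subsection{Proof of Theorem~\ref{thm quant}}

Choose $0<\delta\leq1/300$ with $7\alpha+60\delta\leq1$ and $10\delta\leq\eps$.

\subsubsection{Gaps in every dyadic interval}
Put
\[
R=X^{1/2},\qquad T=R^\delta,\qquad H=R^\alpha T^5,\qquad \eta=2T^5H^{-3}.
\]
Then $H^7T^{25}=R^{7\alpha+60\delta}\leq R$. Lemma~\ref{lem denominators} provides $p,q,a,b$ with $H^3T^{-5}<b\leq RT^{-4}$. Both $b^{-1}$ and $T^4H^2R^{-1}$ are at most $\eta/2$, and $\eta\leq1$. Proposition~\ref{prop pairs} therefore applies to every $\tau$ with $|\tau|\leq X^\alpha\leq H^2$. It yields
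\[
\gg\eta RT^{-3}\gg X^{(1-3\alpha)/2-13\delta/2}
\]
numbers $k\in[1.05R,1.35R]$, pairwise at least $1$ apart, with
\[
d(k^2)+d(k^2+\tau)\ll R^{-1}+T^8H^{-2}=o(X^{-\alpha}).
\]
For large $X$ there are more than $X^{(1-3\alpha)/2-\eps}$ of these numbers. Eigenvalues within distance $1$ of $k^2$ lie in $[X,2X]$, and those belonging to different $k$ are distinct.

For (a), let $\tau$ be the midpoint of $I$. If $\nu_j$ and $\nu_i$ are eigenvalues nearest to $k^2$ and $k^2+\tau$, then $\nu_i-\nu_j=\tau+o(X^{-\alpha})\in I$.

For (b), take $\tau=X^{-\alpha}/2$. The closed intervals with centres $k^2$ and $k^2+\tau$ and radii $d(k^2)$ and $d(k^2+\tau)$ are disjoint, and each contains at least two eigenvalues counted with multiplicity. So some interval of length less than $X^{-\alpha}$ around $k^2$ contains four eigenvalues, not all equal. This gives a solution of each inequality for each $k$.

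\subsubsection{Smaller gaps along a sequence}
To prove (c), we choose $R$ after $b$ is known. Let $H$ be large and $T=H^{10\delta}$. Take $p,q,a,b$ from Lemma~\ref{lem denominators}, and put
\[
R=bH^2T^5,\qquad \eta=2/b,\qquad \tau=R^{-2/5+17\delta}.
\]
Then $H^5<R\leq H^9T^{26}\leq H^{10}$, so $R^\delta\leq T\leq R^{2\delta}$ and $H\leq R^{1/4}$. Also $b\leq RT^{-4}$ and $T^4H^2R^{-1}\leq1/b$. Proposition~\ref{prop pairs} gives $k\asymp R$ with
\[
d(k^2)+d(k^2+\tau)\ll\frac{T^3H}{b}=\frac{T^8H^3}{R}\leq R^{-2/5+16\delta}=o(\tau).
\]
Hence some $\nu_j\asymp R^2$ satisfies $\nu_{j+1}-\nu_j\leq2\tau\ll\nu_j^{-1/5+9\delta}$. Letting $H\to\infty$ proves (c). \qed

\medskip

Theorem~\ref{thm main} follows from (a) and (b) with $\alpha=1/8$.

\begin{remark}
Suppose that $\Omega$ is symmetric in a line, and let $\Omega^+$ be one of its halves. Place $s=0$ on the axis and put $U^\iota(s,\rho)=U(-s,\rho)$. The integration by parts used for $U^2$, applied to $U\overline{U^\iota}$, shows that $U$ and $U^\iota$ are almost orthogonal. So $U-U^\iota$ satisfies \eqref{quasimode} on $\Omega^+$, and Theorem~\ref{thm quasi} holds for $\Omega^+$ with one eigenvalue in place of two. It follows that the differences of the eigenvalues of $\Omega^+$ are dense and that $\mu_1=\mu_*=0$. The classical pairs are not available for $\Omega^+$, since only the odd member of each pair survives.
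\end{remark}

\begin{remark}
The only property of $g$ used above is that it is smooth with $g=1-\kappa(s)\rho+O(\rho^2)$ and $\kappa>0$. All three theorems therefore hold, with the same proofs, on any compact Riemannian surface that has a boundary component of everywhere positive geodesic curvature.
\end{remark}

\begin{remark}
The exponent $3$ in the lower bound for $b$ in Lemma~\ref{lem denominators} cannot be increased on the basis of \eqref{def Phi} alone, as the example $\Phi(t)=t^3$ shows. We do not expect the exponents $1/7$ and $1/5$ to be optimal. Our method does not decide whether $\mu_r=0$ for $r\geq4$. It also does not apply when the outer boundary has a point of zero curvature, so the question of \cite{BCKL09} remains open for general smooth domains.
\end{remark}

\end{document}
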